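# Noise-induced failures of chaos stabilization: the exact limit of control with a given energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise-induced failures of stabilization are considered for a map subject to a control force of limited energy. If $S$ is the activation energy of a failure and $F$ is the control energy available during a large fluctuation, no causal controller raises the activation energy above $(\sqrt S+\sqrt F)^2$. This bound is proved to be attained for all $F$ below a positive threshold, in any dimension and with any fixed latency, provided that the Jacobian is uniformly invertible along nearly optimal paths. The controller needs neither knowledge nor uniqueness of the optimal path. A second exact formula is obtained for superstable points of one-dimensional maps. It shows that control raises the activation energy for global OGY stabilization of the logistic map, and cannot do so for local OGY stabilization.

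## Introduction

An unstable orbit of a chaotic system can be stabilized by small perturbations [1], but noise eventually drives the system away from it. For weak noise such a failure is a large fluctuation, and the mean time to failure is exponential in an activation energy $S$. It is natural to ask how far an additional control force of given energy can raise $S$.

Khovanov, Khovanova and McClintock [2] studied this question for the logistic map, stabilized by the method of Ott, Grebogi and Yorke (OGY) or by an adaptive method (ADP). Their procedure recognizes motion along a precomputed optimal path and then opposes the optimal fluctuational force. Simulations showed it to be effective for the ADP map. It requires a unique optimal path with a long prehistory, however, and could not be applied to the OGY map. As a possible remedy they mentioned local prediction of the force from the extended system, an idea which they credit to Smelyanskiy.

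The procedure rests on the theory of Smelyanskiy and Dykman [3] and on related work [4,5]. In our normalization, that theory predicts that a weak force of energy $F$ changes the action of a given optimal path by $2\sqrt{SF}$. Later work has treated the acceleration of rare events [6,7], for which it is enough to help one path, and the use of the growing fluctuational force as a precursor [8]. Suppression is harder than acceleration. Every path must be obstructed, including false starts that make the controller waste its energy. For diffusions, optimal suppression leads to differential games [9–11], whose values are seldom explicit; see also [12] for a recent treatment of exit-time control.

In this work we find the optimum over all causal controllers for maps. Below a threshold value of $F$, the best activation energy is exactly

$$W(F)=(\sqrt S+\sqrt F)^2 .\tag{1}$$

The right-hand side is what one obtains by opposing the force along one path known in advance, and its term in $\sqrt F$ is that of [3]. The new result is that one causal controller achieves it against all paths at once. The optimal paths may be many or degenerate, the attractor may be chaotic, and the boundary may be fractal. We also obtain the corresponding formula for the OGY map, to which (1) does not apply.

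Section I defines the problem. Section II derives (1), together with results for other actuators and larger energies. One-dimensional maps with critical points are treated in Section III. Sections IV and V apply the results to local and global stabilization, and the conclusion discusses their limitations.

## I. Stabilization in the presence of noise and control

The maps of [2] come from the logistic map with $r=3.8$. With the coordinate measured from the fixed point $14/19$, they are

$$f_{\rm ADP}(x)=-0.8x-3.8x^2,\qquad f_{\rm OGY}(x)=-\alpha x^2-\beta x^3,\tag{2}$$

where $\alpha=151r/70\approx8.197$ and $\beta=171r/70\approx9.283$. A failure is an exit from a set $G$. For local stabilization $G$ is the interval $|x|<\epsilon=0.01$. For global stabilization it is the interval of the basin of attraction that contains $0$.

More generally, we consider in $\mathbb R^d$ the map

$$x_{n+1}=f(x_n)+b(x_n)u_n+D\xi_n,\qquad x_0\in A .\tag{3}$$

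Here the $\xi_n$ are independent standard Gaussian vectors, $u_n$ is the control, and $b$ is a Lipschitz matrix function with $\|b\|\le1$. The control is additive, $b=I$, except where a general $b$ is mentioned. We assume the following.

- **(a)** $f$ is $C^2$. The set $G$ is bounded, open and equal to the interior of its closure.
- **(b)** The attractor $A\subset G$ is compact, satisfies $f(A)=A$, and contains a dense forward orbit. It has arbitrarily small open neighbourhoods $U$ with $f(\overline U)\subset U$.
- **(c)** Every orbit of $f$ that remains in $G$ tends to $A$.

After changing $f$ away from $\overline G$, we may suppose that $\|f'\|\le L$ and $\|f''\|\le H$ everywhere, with $L\ge1$.

A controller with latency $\ell\ge0$ chooses $u_n$ as a measurable function of $x_0,\dots,x_{n-\ell}$. For every history and every $n$ it must satisfy

$$\sum_{j=n}^{n+N-1}|u_j|^2\le F .\tag{4}$$

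We let $N=N(D)\to\infty$ with $ND^2\to0$. The window is thus long compared with a large fluctuation and short compared with the time between failures. If $\tau$ is the first exit time from $G$, put

$$W_+(F)=\limsup_{D\to0}\,2D^2\ln\sup\langle\tau\rangle ,\tag{5}$$

with the supremum taken over all controllers. Define $W_-$ with the lower limit, and write $W$ when the two agree.

An *escape path* is a sequence with $x_0\in A$, $x_1,\dots,x_{m-1}\in G$ and $x_m\notin G$. Its *forces* are $w_n=x_{n+1}-f(x_n)$, and its *action* is $\|w\|^2=\sum_{n<m}|w_n|^2$. The infimum $S>0$ of the action is the activation energy without control [13]. We call $X=\|w\|^2-S$ the *excess* of the path. Any sequence from $A$ to a point outside $G$ has action at least $S$, since it can be cut at its first exit.

Under control, the noise has to supply the *noise action* $\sum_{n<m}|w_n-b(x_n)u_n|^2$. Below, $C$ and $c$ denote positive constants that may change from line to line.

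## II. Optimal control of large fluctuations

We shall use one regularity condition.

**(R)** There is $\mu\in(0,1]$ such that $\|f'(x_n)^{-1}\|\le1/\mu$ for $0\le n<m$ on every escape path of excess at most $\mu$.

It holds whenever $f'$ is invertible on $\overline G$. Section III shows that it can also hold when $G$ contains critical points.

**Theorem 1.** *For every $F$ we have $W_+(F)\le(\sqrt S+\sqrt F)^2$. Under (R), for every latency $\ell$ there is $F_0>0$ such that (1) holds for $0<F\le F_0$. The threshold $F_0$ depends only on $S,\mu,L,H,d$ and $\ell$.*

For a general actuator put $\chi_n=b(x_n)^Tw_n$. Up to normalization, this is the logarithmic susceptibility [5]. Let $\Gamma$ be the limit, as $X\downarrow0$, of the infimum of $\|\chi\|$ over escape paths of excess at most $X$.

**Theorem 2.** *Under (R), for any $b$ and $\ell$, we have $W_\pm(F)=S+2\Gamma\sqrt F+o(\sqrt F)$ as $F\to0$.*

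The third result needs neither (R) nor the threshold $F_0$. Let $\Lambda$ be a Lipschitz constant of $f$ on $G$. Let $S(\rho)$ be the least action needed to come from $A$ within distance $\rho$ of the complement $G^c$.

**Theorem 3.** *If $\ell=0$ and $\rho=\sqrt F/\Lambda<\operatorname{dist}(A,G^c)$, then $\sqrt{W_-(F)}\ge\sqrt{S(\rho)}+\rho$.*

We first prove the upper bounds and reduce the lower bounds to a deterministic problem. We then construct the controller.

**Upper bound.** Given the history up to some time, the next $m$ states have density $(2\pi D^2)^{-dm/2}e^{-E/2D^2}$, where $E$ is their noise action. Suppose that $E\le E_0$ throughout a fixed tube of sequences ending outside $G$. Then, for small $D$, failure within $m$ steps has probability at least $ce^{-E_0/2D^2}$. We call this the tube estimate.

Fix an escape path, and follow $f$ from any point of $\overline G$. If the orbit leaves $G$, an arbitrarily small force takes it outside $\overline G$, by (a). Otherwise it approaches $A$. Two arbitrarily small forces then take it onto the dense orbit and from there to the start of the fixed path. We follow that path and push its end slightly outside $\overline G$.

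By compactness, finitely many narrow tubes around such sequences serve all starting points. Their lengths are bounded, so (4) applies to each of them when $D$ is small. By the Cauchy–Schwarz inequality, the noise action in these tubes exceeds $\|w\|^2+2\sqrt F\|\chi\|+F$ by at most an arbitrarily small amount. The tube estimate holds after every history and for every controller. Hence, for any $b$,

$$W_+(F)\le\|w\|^2+2\sqrt F\,\|\chi\|+F .\tag{6}$$

Letting the excess tend to zero along suitable paths gives the upper bounds in Theorems 1 and 2.

**From paths to lifetimes.** A *rule* is a measurable prescription $u_n(x_0,\dots,x_{n-\ell})$, for sequences starting in $A$, such that $u_n=0$ for $n\le\ell$ and $\sum_n|u_n|^2\le F$.

**Lemma 1.** *For any $b$, if under some rule every escape path has noise action at least $E$, then $W_-(F)\ge E$.*

*Proof.* Fix a small $\rho>0$, and let $G_\rho$ be the set of points farther than $\rho$ from $G^c$. Choose $U\subset G_\rho$ as in (b), within distance $\rho$ of $A$. There are $\delta>0$ and $n_1$ such that:

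- a force of size at most $\delta$ cannot take a point of $U$ out of $U$;
- any $n_1$ consecutive steps in $G_\rho$ with such forces end in $U$.

If the second property failed, a limit as $\delta\to0$ and $n_1\to\infty$ would be an orbit staying in $\overline{G_\rho}\setminus U$, contrary to (c). Put $\theta=\min(\rho F,\delta^2/4)$.

The controller works in episodes. An episode starts at the first time $s$, not earlier than the end of the preceding one, for which $x_{s+1}\notin U$. Then $x_s\in U$. We replace $x_s$ by a nearest point of $A$, apply the rule to the resulting sequence, and multiply its output by $1-\rho$. The episode ends at the first $t\ge s+N$ for which

$$x_t\in U,\qquad\sum_{j=t+\ell-N+1}^{t+\ell}|u_j|^2\le\theta .$$

It supplies the controls $u_j$ with $s+\ell<j\le t+\ell$, and all other controls are zero. This respects the latency. A window of $N$ steps meets the controls of at most two episodes, and the earlier of two contributes at most $\theta$. Since $\theta+(1-\rho)^2F\le F$, condition (4) holds.

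Let $n$ be the first exit time from $G_\rho$. It falls in an episode, which started at some time $s$. Move $x_n$ by at most $\rho$ to a point outside $G$. With $x_s$ replaced as above, this gives an escape path on which the rule produces the same controls. The controls left over from the preceding episode have energy at most $\theta$. Therefore

$$\Big(\sum_{j=s}^{n-1}|D\xi_j|^2\Big)^{1/2}\ge\sqrt E-(L+1)\rho-\rho\sqrt F-\sqrt{\rho F}=:\sqrt{E_\rho}.$$

We claim that the last $KN$ noise kicks before $n$ have energy at least $E_\rho$, where $K$ is independent of $D$. This is clear if $n-s\le KN$.

Otherwise, suppose that their energy is below $E$. The forces in these steps then have energy at most $(\sqrt E+\sqrt F)^2$. Consider the times $t=n-iN$, $1\le i<K$. Once $N\ge n_1$, at most $(\sqrt E+\sqrt F)^2/\delta^2$ of them have $x_t\notin U$. At most $F/\theta$ of them fail the energy test. For large $K$ the episode would therefore have ended before $n$, a contradiction.

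By the exponential Markov inequality, the first exit from $G_\rho$ occurs at any given time with probability at most

$$p=\rho^{-dKN/2}\exp[-(1-\rho)E_\rho/2D^2].$$

Thus $\langle\tau\rangle\ge\sum_{n\ge0}(1-np)_+\ge1/(2p)$. Use $ND^2\to0$ and then let $\rho\to0$. ∎

An episode can start only after a kick with $|D\xi_s|>\delta/2$. For each fixed $\rho$, the mean power of this controller is therefore exponentially small.

**Forecasting the force.** Optimal paths obey the extended map [14–16], which is the equation $w_{n-1}=f'(x_n)^Tw_n$. We need to know how well other paths obey it. Put $w_{-1}=0$ and

$$g_n=w_{n-1}-f'(x_n)^Tw_n,\qquad0\le n<m .$$

**Lemma 2.** *On every escape path with $X\le1$,*

$$\sum_n|g_n|^2\le K_0X,\qquad K_0=(1+L)^2+H\sqrt{S+1}.\tag{7}$$

*Proof.* We use the standard gradient-step estimate of smooth optimization. Prefix a point $x_{-1}\in A$ with $f(x_{-1})=x_0$. Replace $x_n$ by $x_n+h_n$, with $h_{-1}=h_m=0$. The force $w_n$ changes by $h_{n+1}-f'(x_n)h_n$ plus a remainder of size at most $H|h_n|^2/2$. The whole change is at most $|h_{n+1}|+L|h_n|$. The new sequence still runs from $A$ to $G^c$, so

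$$S\le S+X+2\sum g_n\cdot h_n+K_0\|h\|^2 .$$

Take $h_n=-g_n/K_0$. ∎

The constant is independent of the length of the path. No nondegeneracy of the minimum has been used.

Now assume (R). The matrix $B(x)=(f'(x)^T)^{-1}$ is bounded and Lipschitz on the set where $\|f'(x)^{-1}\|\le1/\mu$. Extend it to $\mathbb R^d$ with both properties. At time $n$, the controller iterates

$$\hat w_j=B(\hat x_j)\hat w_{j-1},\qquad\hat x_{j+1}=f(\hat x_j)+\hat w_j\tag{8}$$

from $j=\max(n-\ell,0)$ to $j=n$, starting with the true $x_j$ and $w_{j-1}$. For earlier $j$ it sets $\hat w_j=w_j$. When $n\le\ell$, all the forecast forces vanish. Write

$$\eta_n=\hat w_n,\qquad p_n=\sum_{j\le n}|\hat w_j|^2,\qquad a_n=|w_n|,\qquad P_n=\sum_{j\le n}a_j^2 .$$

If $X\le\mu$, the true forces satisfy $w_j=B(x_j)(w_{j-1}-g_j)$ and are bounded by $\sqrt{S+1}$. Induction over at most $\ell+1$ steps gives

$$|\hat w_j-w_j|+|\hat x_j-x_j|\le C\sum_{i=n-\ell}^n|g_i|\qquad(j\le n),$$

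where $g_i=0$ for $i<0$. Also $a_{j-1}\le La_j+|g_j|$, which bounds $a_{n-\ell},\dots,a_n$ in terms of $a_n$ and the same sum. Taking $e_n$ to be a large constant times this sum, we obtain

$$|\eta_n-w_n|\le e_n,\qquad|p_n-P_n|\le e_n(a_n+e_n),\qquad a_{n-1}\le La_n+e_n .\tag{9}$$

By (7), $\sum e_n^2\le CX$.

**Spending the energy.** The forecasts have errors of order $\sqrt X$, whereas a deviation costs the noise only $X$. To attain (1), the controller must spend all its energy before the exit, up to a remainder of order $X$. It does so by making its cumulative expenditure follow $p_n$, and by spending what is left when it expects the last kick.

Given a target $\sigma>0$, put

$$q_n=\begin{cases}\sigma,&p_n+|\eta_n|^2/(4L^2)\ge\sigma,\\ p_n,&\text{otherwise},\end{cases}\qquad Q_n=\max(Q_{n-1},q_n),\qquad Q_{-1}=0 .\tag{10}$$

Let $v_n$ have length $c_n=\sqrt{Q_n-Q_{n-1}}$ and the direction of $\eta_n$, or any fixed direction if $\eta_n=0$. Then $\sum|v_n|^2\le\sigma$ for all inputs.

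**Lemma 3.** *Suppose that (9) holds for $0\le n<m$, with $a_{-1}=0$. If $\sum e_n^2\le Y$ and $|P_{m-1}-\sigma|\le Y$, then*

$$\sum_{n<m}|v_n|^2\ge\sigma-CY,\qquad\sum_{n<m}w_n\cdot v_n\ge\sigma-CY,$$

*where $C$ depends only on $L$.*

*Proof.* Let $\nu$ be the first $n<m$ with $q_n=\sigma$, or $\nu=m-1$ if there is none. Put $T^2=P_{m-1}-P_\nu$. We first show that $T^2\le CY$ and $\sigma-q_\nu\le CY$.

Suppose that $q_\nu=\sigma$. If $T>0$, then $\nu<m-1$, and (9) gives $a_\nu\le LT+\sqrt Y$. Hence

$$T^2\le Y+\frac{|\eta_\nu|^2}{4L^2}+e_\nu(a_\nu+e_\nu)\le\frac{T^2}2+LT\sqrt Y+5Y,$$

so $T^2\le CY$. If instead $q_\nu<\sigma$, then $T=0$ and

$$\frac{|\eta_\nu|^2}{4L^2}<\sigma-q_\nu\le Y+e_\nu(|\eta_\nu|+2e_\nu).$$

This gives $|\eta_\nu|^2\le CY$, and then $\sigma-q_\nu\le CY$. Since $Q_{m-1}\ge q_\nu$, the first assertion follows.

In both cases $|q_\nu-P_\nu|\le CY$. Enlarging $e_\nu$ to $\sqrt{CY}$, we have $|q_n-P_n|\le e_n(a_n+e_n)$ for all $n\le\nu$.

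Put $Z_n=Q_n-q_n\ge0$ and $\Delta_n=|c_n-a_n|$, and let all quantities with index $-1$ be zero. From (10),

$$c_nZ_n=0,\qquad c_n^2-Z_n=q_n-q_{n-1}-Z_{n-1}.$$

Using the last inequality of (9), we find for $n\le\nu$ that

$$\Delta_n(c_n+a_n)+Z_n=|c_n^2-Z_n-a_n^2|\le Z_{n-1}+\gamma_na_n+\gamma_n^2,$$

where $\gamma_n=C(e_n+e_{n-1})$. If $\Delta_n\ge\gamma_n$ or $c_n=0$, this yields

$$Z_n-Z_{n-1}\le\gamma_n^2-(\Delta_n-\gamma_n)\Delta_n .$$

In the remaining case $Z_n=0$ and the right-hand side is nonnegative, so the same inequality holds. Thus $\Delta_n^2+2(Z_n-Z_{n-1})\le3\gamma_n^2$, and summation gives $\sum_{n\le\nu}\Delta_n^2\le CY$.

For $\nu<n<m$ we have $c_n=0$, so these indices add only $T^2$. Finally, $|w_n-v_n|\le\Delta_n+2e_n$, and

$$2\sum w_n\cdot v_n=P_{m-1}+Q_{m-1}-\sum|w_n-v_n|^2\ge2\sigma-CY.\qquad∎$$

**Proof of Theorem 1.** Take $\sigma=S$, $\kappa=\sqrt{F/S}$ and $u_n=-\kappa v_n$. This is a rule. On a path with $X\le\mu$, Lemma 3 applies with $Y=CX$ and gives

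$$\|w-u\|^2\ge S+X+(2\kappa+\kappa^2)(S-CX)=(\sqrt S+\sqrt F)^2+[1-C(2\kappa+\kappa^2)]X .$$

On any other path, $\|w-u\|\ge\sqrt{S+\mu}-\sqrt F$. Choose $F_0$ so that, for $F\le F_0$,

$$C(2\kappa+\kappa^2)\le1,\qquad2\sqrt F\le\sqrt{S+\mu}-\sqrt S .$$

Every escape path then has noise action at least $(\sqrt S+\sqrt F)^2$. Lemma 1 and (6) complete the proof. ∎

**Proof of Theorem 2.** Only the lower bound remains. If $\Gamma=0$, take $u=0$. Otherwise put $\hat\chi_n=b(\hat x_n)^T\eta_n$, so that $\|\hat\chi-\chi\|\le C\sqrt X$ for $X\le\mu$. Let $v_n=\theta_n\hat\chi_n$, with $\theta_n\in[0,1]$ as large as the constraint $\sum_{j\le n}|v_j|^2\le\Gamma^2$ allows. Then

$$\sum\chi_n\cdot v_n\ge\min(\Gamma,\|\hat\chi\|)^2-C\sqrt X=\Gamma^2-o(1)\qquad(X\to0).$$

Use the rule $u_n=-\sqrt F\,v_n/\Gamma$. Paths with $X\le F^{1/4}$ have noise action at least $S+2\Gamma\sqrt F-o(\sqrt F)$. The others have noise action at least $(\sqrt{S+F^{1/4}}-\sqrt F)^2$, which is larger for small $F$. Apply Lemma 1. ∎

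**Proof of Theorem 3.** By (b), $S(\rho)>0$. Put $\omega=\sqrt{S(\rho)}+\rho$ and $\theta=\rho/\omega$. Let $\zeta_n=w_n-u_n$ be the noise kicks, with $\zeta_{-1}=0$. Use the rule

$$y_n=x_n-\theta\zeta_{n-1},\qquad u_n=f(y_n)-f(x_n),$$

switched off permanently if its energy would exceed $F$. While it operates, $y_{n+1}=f(y_n)+(1-\theta)\zeta_n$.

Suppose that $\|\zeta\|<\omega$ on an escape path. By induction, the sequence $y_0,\dots,y_n$ has action below $S(\rho)$, so $y_n$ is farther than $\rho$ from $G^c$. Since $|x_n-y_n|\le\rho$, we have $x_n\in G$. The energy spent is at most $\Lambda^2\theta^2\omega^2=F$, so the rule keeps operating. At $n=m$ this is a contradiction. Apply Lemma 1. ∎

Theorem 3 shows that the restriction on $F$ disappears in the limit of a flow. Let $\ell=0$, and let $f(x)=x+hK(x)$ be the Euler map of a flow, satisfying (a)–(c) with a fixed equilibrium $A$ and a fixed $G$. Take $F=h\tilde F$. Then $\Lambda=1+O(h)$ and $\rho=O(h^{1/2})$.

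The last distance $\rho$ can be covered along a straight line in $\lceil\rho/h\rceil$ steps with forces $O(h)$. Hence $S-S(\rho)=O(h^{3/2})$ and $\sqrt{W_\pm}=\sqrt S+\sqrt F+O(h^{3/4})$. The ratio of the two sides of (1) therefore tends to $1$ as $h\to0$, for every $\tilde F>0$.

## III. Large fluctuations in one-dimensional maps

In this section $G$ is an interval, $f(G)\subset G$, $A=\{0\}$ and $|f'(0)|<1$. Orbits then tend to $0$ uniformly on compact subsets of $G$.

Let $R(x)$ be the infimum of the action of sequences from $x$ to $G^c$, with $R=0$ outside $G$. Thus $R(0)=S$. Changing the first point of a sequence shows that $\sqrt R$ is Lipschitz on $G$, so $R$ is lower semicontinuous on the line. It is bounded away from zero on compact subsets of $G$, because a sequence with small forces follows an orbit into $U$ and stays there.

**Lemma 4.** *Take points of $G$ lying on escape paths whose excess tends to zero. If they converge to a point $y$ with $f'(y)=0$, then $y=0$.*

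*Proof.* Extend the paths into the past by zeros and give the chosen points the index $0$. Along a subsequence, $x_n\to y_n$ for every $n\le0$. We have $|w_{n-1}|\le|f'(x_n)||w_n|+|g_n|$. By (7), $w_{-1}\to0$, then $w_{-2}\to0$, and so on. Hence $f(y_{n-1})=y_n$.

If the $y_n$ stay in a compact subset of $G$, uniform attraction gives $y=0$. Otherwise they come arbitrarily close to $\partial G$, so the action spent before index $0$ tends to $S$. The remaining action tends to zero, which forces $y\in\partial G$.

Since $f(G)\subset G$, all the $y_n$ then lie in the two-point set $\partial G$. So $y$ is periodic with multiplier zero. Its orbit attracts points of $G$, contrary to (c). ∎

Thus **(R) holds whenever $f'(0)\ne0$**.

When $f'(0)=0$, a fluctuation can begin without warning. Put $k=\ell+1$, and let $S_k$ be the least action of an escape path with $m\le k$. For such paths set $J=\|w\|^2$. For longer paths set

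$$J=\sum_{n<k}w_n^2+(t+\sqrt F)^2,\qquad t^2=\sum_{n\ge k}w_n^2 .\tag{11}$$

Let $W_*(F)$ be the infimum of $J$ over all escape paths. Then $S\le W_*\le(\sqrt S+\sqrt F)^2$ and $W_*\le S_k$.

**Theorem 4.**

*(i) For every $F$ we have $W_+(F)\le W_*(F)$. In particular, if $S_k=S$, then $W(F)=S$ for every $F$.*

*(ii) Let $f'(0)=0$ and $S_k>S$. Suppose that $f''(0)y\ne1$ whenever $y^2+R(y)=S$. Then, for all sufficiently small $F$,*

$$W(F)=W_*(F)\ge S+c\sqrt F .$$

*Proof of (i).* Fix an escape path and a small $\rho$. Call a time $n$ favourable in either of two cases:

- $f(x_n)+u_n$ is within $\rho$ of $G^c$;
- $|x_n|,|u_n|,\dots,|u_{n+\ell}|$ are all at most $\rho$.

Both conditions are determined by $x_0,\dots,x_n$. In the first case, the next kick causes failure with probability at least $ce^{-2\rho^2/D^2}$. In the second, the tube estimate applies around the fixed path, with its end pushed outside $\overline G$. The first $k$ controls are small and the rest have energy at most $F$. The noise action is therefore at most $J+o(1)$ as $\rho\to0$.

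Consider $M$ consecutive kicks of size at most $\delta\le\rho/2$. For fixed $M$ and $\delta$, this event has probability tending to one. If the first case never occurs, the resulting states stay at distance at least $\rho/2$ from $G^c$. At most $F/\delta^2$ of the controls exceed $\delta$. For small $\delta$ and large $M$, there is consequently a run of steps with $|u_n|\le\delta$ and $|w_n|\le2\delta$ long enough to produce the second case.

After any history, failure within $M+m$ steps thus has probability at least $c\exp[-(J+o(1))/2D^2]$. This proves $W_+\le W_*$. The rule $u=0$ gives $W_-\ge S$.

*Proof of (ii).* We choose a small $\mu$, independent of $F$. As in Theorem 1, paths of excess above $\mu$ have noise action at least $W_*$ under any rule when $F$ is small. We consider the other paths.

*Locating the first kick.* The set $\mathcal Y=\{y:y^2+R(y)=S\}$ is compact and contains $0$. For $y\in\mathcal Y$, comparison with sequences beginning $0,z,y$ gives

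$$z^2+(y-f(z))^2\ge y^2 .\tag{12}$$

Letting $z\to0$ shows that $f''(0)y\le1$, and by hypothesis the inequality is strict. Hence (12) holds for all $y$ in a neighbourhood $V$ of $\mathcal Y$ and all $|z|\le\gamma$, for some $\gamma>0$. We may take $[-\gamma,\gamma]\subset V\cap G$.

The first point $y$ of the path outside $[-\gamma,\gamma]$ satisfies $y^2+R(y)\le S+\mu+C\gamma^2$. It therefore lies in $V$ if $\gamma$ and $\mu$ are small. By repeated use of (12), deleting the points between $x_0$ and $y$ does not increase the action.

Our rule waits for $y$ and treats it as $x_1$. It applies no force in the deleted steps, so the deletion does not increase the noise action either. We may thus assume $|x_1|>\gamma$.

*Uniform bounds.* Keep $\gamma$ fixed and reduce $\mu$. Then, for some $t_0>0$,

$$m>k,\qquad t\ge t_0,\qquad|f'(x_n)|\ge\mu\quad(1\le n<m).$$

The first bound holds once $S+\mu<S_k$. For the second, note that $t^2\ge R(x_k)$. A small $t$ would put $x_k$ near $\partial G$, and the first $k$ steps would cost at least $S_k-o(1)$. For the third, the inequality $\gamma^2+R(x_n)\le S+\mu$ keeps $x_n$ away from $0$, and Lemma 4 applies.

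The first two bounds do not use $|x_1|>\gamma$. They give $W_*\ge\min(S+\mu,\,S+2t_0\sqrt F)$.

*The modified extended map.* Put $Y=J-W_*$ and $\kappa=\sqrt F/t$. Let $\omega_n=1$ for $n<k$ and $\omega_n=1+\kappa$ for $n\ge k$. Take any sequence of the same length and with the same endpoints, and let $w'_n$ be its forces. Cutting it at its first exit does not increase (11). Hence

$$W_*\le J(w')\le\sum\omega_n(w'_n)^2+(1+1/\kappa)F,$$

with equality on the right at $w'=w$. The proof of Lemma 2, applied to this weighted sum with $x_0$ fixed, gives

$$\sum_{n=1}^{m-1}g_n^2\le CY,\qquad\text{where now }\ g_n=\omega_{n-1}w_{n-1}-\omega_nf'(x_n)w_n .$$

The first $k$ forces also predict the energy of the rest. Define

$$\bar t=\Big(W_*-\sum_{j<k}w_j^2\Big)^{1/2}-\sqrt F .\tag{13}$$

Since $Y\le(\sqrt{S+\mu}+\sqrt F)^2-S$, this is well defined for small $\mu$ and $F$. Moreover $Y=(t+\sqrt F)^2-(\bar t+\sqrt F)^2$, so

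$$\bar t\ge t_0/2,\qquad Y/2\le t^2-\bar t^{\,2}\le Y .$$

*The rule.* At a time $n\ge k$ the controller runs (8). It computes an estimate $\hat t$ from (13), using $\hat w_0,\dots,\hat w_{k-1}$, and replaces it by $t_0/2$ if it is smaller or undefined. If $\hat w_k$ has to be forecast, it is divided by $1+\sqrt F/\hat t$ before the iteration continues. The controller then applies (10), starting at index $k$, with

$$\sigma=1,\qquad\eta_n=\hat w_n/\hat t,\qquad p_n=\sum_{j=k}^n\hat w_j^2/\hat t^{\,2},$$

and sets $u_n=-\sqrt F\,v_n$.

For $n\ge2k$, the forces $w_0,\dots,w_k$ are known. Then $\hat t=\bar t$, and the forecast errors are bounded as in Section II. For the $k$ earlier times, the errors of $\hat w_0,\dots,\hat w_{k-1}$ are $O(\sqrt Y)$. So are $\hat t-\bar t$, $\hat t-t$ and, in turn, the errors of the remaining forecasts. At these times $p_n$ has at most $k$ terms.

Thus (9) holds for the sequence $w_n/\bar t$, $n\ge k$, if $C\sqrt Y$ is added to $e_n$ for $n<2k$. We have $\sum e_n^2\le CY$ and $|t^2/\bar t^{\,2}-1|\le CY$. Lemma 3 gives

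$$\|w-u\|^2\ge\sum_{j<k}w_j^2+t^2+(2\bar t\sqrt F+F)(1-CY)\ge W_*+\big(\tfrac12-C\sqrt F\big)Y .$$

This is at least $W_*$ for small $F$, and Lemma 1 completes the proof. ∎

## IV. Control of failures in local stabilization

Here $G=(-\epsilon,\epsilon)$. Wherever the controller places $f(x_n)+u_n$, that point is within $\epsilon$ of $G^c$. The tube estimate therefore gives $W_+\le\epsilon^2$ for every $F$. In particular, (1) cannot hold for all $F$ for a fixed map.

For the ADP map, $f'(0)=-0.8$. By Lemma 4 and Theorem 1, the law (1) holds for small $F$ and any latency.

Theorem 3 covers larger energies when $\ell=0$. On $G$ we have $\Lambda=0.876$ and $|f(x)|\le0.838|x|$. The Cauchy–Schwarz inequality gives $S(\rho)\ge(1-0.838^2)(\epsilon-\rho)^2$, so

$$\sqrt{W_-}\ge0.54\,\epsilon+0.46\,\rho,\qquad\rho=\sqrt F/0.876<\epsilon .$$

By monotonicity in $F$, we have $W=\epsilon^2$ for $\sqrt F\ge0.876\,\epsilon$.

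For the OGY map, $|f(z)|\le8.3z^2$ on $G$, so (12) holds for all $|y|,|z|\le\epsilon$. Moving the end of an escape path back to the boundary does not increase its action. Repeated use of (12) then gives $S=\epsilon^2$. Hence $W(F)=S$ for every $F$. The lack of success reported in [2] for this case is unavoidable, since no controller improves the exponent.

## V. Control of failures in global stabilization

Now $G=(x_-,x_+)$, where $x_-$ is an unstable fixed point and $f(x_+)=x_-$.

For the ADP map, $x_-=-9/19$ and $x_+=5/19$. On this interval the map is conjugate to the logistic map with parameter $2.8$, so every orbit tends to $0$. The interval contains a critical point, but Lemma 4 gives (R). The law (1) therefore holds for small $F$ and any latency.

For the OGY map, $x_-=-25/171$ and $x_+\approx0.125$. We have $x<f(x)<0$ on $(x_-,0)$, and $(0,x_+)$ is mapped into $(x_-,0)$. The assumptions of Section III hold, and we check those of Theorem 4(ii).

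First, $S_k>S$ for every $k$. By compactness, $S_k$ is attained by a path ending at a point $x_m\in\partial G$, and $w_{m-1}\ne0$ because $f(G)\subset G$. Append the point $x_{m+1}=f(x_m)=x_-$ at no cost. The derivative of the action with respect to $x_m$ is now $2w_{m-1}\ne0$. The action can therefore be lowered.

Second, the only solution of $f''(0)y=1$ is $y=-1/(2\alpha)\approx-0.061$. Since $\beta>0$, we have $f(|y|)<f(y)<0$. Some $y'\in(0,|y|)$ thus satisfies $f(y')=f(y)$, and so $R(y')=R(y)$. Consequently

$$y^2+R(y)>y'^2+R(y')\ge S .$$

It follows that, **for global OGY stabilization with any latency, $W(F)=W_*(F)\ge S+c\sqrt F$ for all sufficiently small $F$.** The several paths of nearly equal action found in [2] are no obstacle. Exit from the whole fractal basin cannot precede exit from $G$, so the lower bound applies to that exit as well.

For $\ell=0$ we can also find the optimum at large energy for both maps. Theorem 4(i) gives $W_+\le S_1=x_+^2$. Let $F\ge x_-^2$, and use the rule $u_n=-f(x_n)$ for as long as the energy allows. Each state then equals the preceding noise kick.

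Both maps satisfy $|f(x)|\le|x_-||x|/x_+$ for $|x|\le x_+$. Noise of action below $x_+^2$ therefore neither exhausts the energy nor causes an exit. By Lemma 1, $W(F)=x_+^2$. This is about $0.0693$ for the ADP map and $0.0156$ for the OGY map. The uncontrolled values computed in [2] are $0.0449$ and $0.0115$.

## Conclusion

We have determined how far a control force of given energy can raise the activation energy of noise-induced failures. Under (R) and below a threshold, the answer is $(\sqrt S+\sqrt F)^2$, and a fixed latency does not change it. The reason is that every path of nearly minimal action nearly obeys the extended map. Its next kick can be forecast without deciding which optimal path it follows.

Uniqueness of the optimal path is thus unnecessary. For superstable points, under the hypothesis on $f''(0)$ in Theorem 4, the requirement of a long prehistory becomes an exact criterion: control raises the exponent if and only if no optimal escape takes $\ell+1$ steps or fewer. Table I collects the results for the logistic map.

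Several limitations remain. The threshold $F_0$ supplied by the proof is small and has not been optimized. At intermediate energies we have only bounds, although they coincide in the limit of a flow. We have assumed a known map and exact measurements, and have not determined prefactors. The exact formulas do not cover maps in more than one dimension whose Jacobian is singular on optimal paths.

| | ADP local | OGY local | ADP global | OGY global |
|---|---|---|---|---|
| Control successful in [2] | yes | no | yes | no |
| $W(F)$ for small $F$, any latency | $(\sqrt S+\sqrt F)^2$ | $S$ | $(\sqrt S+\sqrt F)^2$ | $W_*(F)>S$ |
| $W(F)$ for large $F$, $\ell=0$ | $\epsilon^2$ | $\epsilon^2=S$ | $x_+^2$ | $x_+^2$ |

**Table I.** Optimal activation energies for the four types of stabilization.
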